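\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title[Optimal bracketing covers from a single tiling]{Asymptotically optimal
bracketing covers from a single tiling, and star discrepancy without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bracketing number $N_{[]}(d,\delta)$ counts the brackets of width at most
$\delta$ needed to enclose all anchored boxes in $[0,1]^d$. Suzuki recently
confirmed Gnewuch's conjecture that $\delta^dN_{[]}(d,\delta)\to1$ as
$\delta\downarrow0$, for each $d$. We give a short proof. One tiling of the
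positive orthant, independent of $\delta$ and counted exactly, shows that
\[
  N_{[]}(d,\delta)\le\bigl(1^{d-1}+2^{d-1}+\cdots+K^{d-1}\bigr)^d,
  \qquad K=\bigl\lceil(d/\delta)^{1/d}\bigr\rceil,
\]
and the right-hand side is asymptotic to the lower bound $\delta^{-d}$.
We also replace the chaining proof of Suzuki's star-discrepancy bound
$2.3463\sqrt{d/n}$ by an elementary reflection argument, which gives the
smaller bound $\sqrt{5d/n}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Star discrepancy and finite covers}

Write $V(\bs z)=z_1\cdots z_d$ for the volume of the anchored box
$B_{\bs z}=\prod_{j=1}^d[0,z_j)$. The star discrepancy of a set $P$ of $n$
points in $[0,1)^d$ is
\[
  D_n^*(P)=\sup_{\bs z\in[0,1]^d}|\Delta_P(\bs z)|,
  \qquad
  \Delta_P(\bs z)=\frac{|P\cap B_{\bs z}|}{n}-V(\bs z).
\]
It controls the error of the quasi-Monte Carlo rule with nodes $P$
\cite{Niederreiter1992}. We denote by $D^*(n,d)$ its infimum over all such
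$P$, and by $n^*(d,\varepsilon)$ the least $n$ with
$D^*(n,d)\le\varepsilon$.

Two kinds of cover are commonly used to reduce this supremum to a finite
maximum. For $\bs0\le\bs x\le\bs y$ in the coordinatewise order, call
$[\bs x,\bs y]=\prod_j[x_j,y_j]$ a \emph{bracket} of \emph{width}
$V(\bs y)-V(\bs x)$. A \emph{$\delta$-bracketing cover} is a finite family of
brackets of width at most $\delta$ whose union is $[0,1]^d$. A
\emph{$\delta$-cover} is a finite set $\Gamma\subset[0,1]^d$ that contains
all nonzero endpoints $\bs x,\bs y$ of the brackets in some such family.
The smallest possible cardinalities are $N_{[]}(d,\delta)$ and $N(d,\delta)$,
respectively.

\subsection{Main results}

Our first aim is a short proof of the limit in the next theorem, which is
the main theorem of Suzuki \cite[Theorem~1.2]{Suzuki2026}.

\begin{theorem}
\label{thm:main}
Let $d\in\mathbb N$, $0<\delta\le1$, and $K=\lceil(d/\delta)^{1/d}\rceil$.
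Then
\begin{equation}
  \delta^{-d}
  \le N_{[]}(d,\delta)
  \le\Bigl(\sum_{r=1}^Kr^{d-1}\Bigr)^d
  \le\delta^{-d}\bigl(1+2(\delta/d)^{1/d}\bigr)^{d^2}.
  \label{eq:main}
\end{equation}
In particular, $\lim_{\delta\downarrow0}\delta^dN_{[]}(d,\delta)=1$ for
every $d\in\mathbb N$.
\end{theorem}

A few more lines recover the companion result
\cite[Theorem~1.3]{Suzuki2026}.

\begin{theorem}
\label{thm:cover}
If $d\in\mathbb N$ is fixed and $\delta\downarrow0$, then
\[
  \frac{d!}{d^d}\le\delta^dN(d,\delta)\le1+o_d(1).
\]
\end{theorem}

Suzuki applied his covers to show that $D^*(n,d)\le2.3463\sqrt{d/n}$ and
$n^*(d,\varepsilon)\le\lceil5.5052\,d\varepsilon^{-2}\rceil$
\cite[Theorem~1.4]{Suzuki2026}. The dependence of \eqref{eq:main} on $d$ is
too weak for his argument. The application, however, needs no covers at all,
and a direct proof lowers the constant to $\sqrt5=2.236\ldots$.

\begin{theorem}
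\label{thm:discrepancy}
For all $d,n\in\mathbb N$ and $0<\varepsilon<1$,
\[
  D^*(n,d)\le\sqrt{\frac{5d}{n}},
  \qquad
  n^*(d,\varepsilon)\le\bigl\lceil5d\varepsilon^{-2}\bigr\rceil.
\]
\end{theorem}

\subsection{Proof ideas and construction}

The substance of Theorem~\ref{thm:main} is the upper bound. Since $V$ is
homogeneous, we may keep the width fixed at $d$ and let the cube grow. At an
integer point, the partial derivatives of $V$ are integers. We use them as
the numbers of pieces into which the sides of the unit cube below that point
are cut. Every cell then has width at most $d$, and the number of cells in
$[0,K]^d$ factors into $d$ equal power sums.

The idea of refining a coarse box according to the gradient of $V$ at its
upper corner comes from the shorter of Suzuki's two proofs
\cite[Section~4]{Suzuki2026}. There the grid depends on $\delta$ and on a
free mesh parameter, and the subdivision numbers are rounded. The analysis
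treats boundary strips separately, handles the rounded counts by H\"older's
inequality, proves a quadrature estimate, and optimizes the mesh. Our
observation is that all four steps disappear on the integer lattice, where a
single tiling serves for every $\delta$. The lower bounds already have short
proofs in \cite{Suzuki2026}, and we include those arguments for completeness.

Theorem~\ref{thm:discrepancy} rests on a different principle. Give a set of
points independent random signs. By L\'evy's reflection argument, dropping
one of the $d$ constraints that define an anchored box costs a factor of at
most $2$ in the tail probability of the largest signed count. After $d$
steps only the sum of all the signs remains. The accumulated factor $2^d$
contributes just $\sqrt2$ to the $L^{2d}$ norm.

Section~\ref{sec:previous} describes earlier work. The whole proof of
Theorem~\ref{thm:main} is in Sections~\ref{sec:lower}
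and~\ref{sec:construction}, and that of Theorem~\ref{thm:cover} is in
Sections~\ref{sec:cover-lower} and~\ref{sec:cover}.
Section~\ref{sec:discrepancy} proves Theorem~\ref{thm:discrepancy} and can be
read on its own.

\section{Previous bounds}
\label{sec:previous}

None of the results quoted in this section is used in our proofs.

\subsection{Bracketing and \texorpdfstring{$\delta$}{delta}-cover numbers}

Doerr, Gnewuch, and Srivastav \cite{DGS2005} showed that $N(d,\delta)$ has
order $\delta^{-d}$ for fixed $d$. Gnewuch proved
$N_{[]}(d,\delta)\ge\delta^{-d}(1-O_d(\delta))$ in \cite{Gnewuch2008JCo}. In
\cite{Gnewuch2008EJC} he matched the leading term for $d=2$ and conjectured
that it is sharp for all $d$. The rescaling of brackets that we use is
\cite[Lemma~2.2]{Gnewuch2008EJC}. For $d\ge3$ he later obtained
\[
  N_{[]}(d,\delta)\le\frac{d^d}{d!}\,\delta^{-d};
\]
see \cite{Gnewuch2024}. Suzuki \cite{Suzuki2026} proved the conjecture twice,
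with anisotropic local grids and with logarithmic shells. The shells also
give good bounds for fixed $\delta$ and large $d$, a regime in which we do
not study covers.

\subsection{The inverse of the star discrepancy}

The estimate $D^*(n,d)\le C\sqrt{d/n}$, with an unspecified absolute
constant, is due to Heinrich, Novak, Wasilkowski, and Wo\'zniakowski
\cite{HNWW2001}. Aistleitner \cite{Aistleitner2011} obtained $C=10$ by dyadic
chaining over covers. Later values include $C<2.497$ \cite{GPW2021},
$C<2.464$ \cite{Weiss2026}, and $C=2.3463$ \cite{Suzuki2026}. The last of
these uses three bracketing estimates, chaining, Hammersley sets in low
dimensions, and numerical bounds on several ranges of $d$ and $n$.

\section{Lower bounds}

We follow \cite[Section~3]{Suzuki2026}. Let
$\Phi(\bs z)=(z_1^d,\ldots,z_d^d)$, a bijection of $[0,1]^d$ onto itself.
Taking the volume of an image under $\Phi$ amounts to using the product
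measure of \cite{GWW2012}, as Suzuki does.

\subsection{Bracketing numbers}
\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take a bracket $[\bs x,\bs y]\subset[0,1]^d$ with $V(\bs y)>0$, and put
$s_j=1-(x_j/y_j)^d$. The arithmetic--geometric mean inequality, for the
numbers $s_j$ and for the numbers $1-s_j$, shows that
\begin{equation}
  (s_1\cdots s_d)^{1/d}
  \le\frac1d\sum_{j=1}^ds_j
  \le1-\frac{V(\bs x)}{V(\bs y)}.
  \label{eq:amgm}
\end{equation}
The box $\Phi([\bs x,\bs y])$ therefore has volume
$V(\bs y)^ds_1\cdots s_d\le(V(\bs y)-V(\bs x))^d$. When $V(\bs y)=0$, its
volume is zero. So $\Phi$ turns a $\delta$-bracketing cover into a covering
of the unit cube by boxes of volume at most $\delta^d$, and there must be at
least $\delta^{-d}$ of them.
\end{proof}

\subsection{\texorpdfstring{$\delta$}{delta}-cover numbers}
\label{sec:cover-lower}

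\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cover}]
Let $\bs y$ range over the points of a $\delta$-cover $\Gamma$ with
$V(\bs y)>0$. The sets
\[
  \bigl\{\Phi(\bs x):\bs0\le\bs x\le\bs y,\
  V(\bs y)-V(\bs x)\le\delta\bigr\}
\]
cover $(0,1]^d$. By \eqref{eq:amgm}, a point of such a set has coordinates
$y_j^d(1-s_j)$, where $s_j\ge0$ and $\sum_js_j\le d\delta/V(\bs y)$. These
conditions describe a simplex of volume $(d\delta)^d/d!$. Hence
$|\Gamma|\ge d!/(d\delta)^d$.
\end{proof}

\section{The integer construction}

\subsection{Construction and bracketing bounds}
\label{sec:construction}

For each $\bs k\in\mathbb N^d=\{1,2,\ldots\}^d$, cut the $j$th side of the
unit cube $Q_{\bs k}=\prod_j[k_j-1,k_j]$ into
\[
  m_j=\prod_{i\ne j}k_i
\]
equal pieces, an empty product being $1$. We call the resulting closed boxes
\emph{cells}. They tile $[0,\infty)^d$; see Figure~\ref{fig:tiling}.

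\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
  \foreach \a in {1,...,4}{
    \foreach \b in {1,...,4}{
      \foreach \i in {1,...,\b}{
        \draw[blue!55] ({\a-1+\i/\b},{\b-1})--({\a-1+\i/\b},\b);}
      \foreach \i in {1,...,\a}{
        \draw[blue!55] ({\a-1},{\b-1+\i/\a})--(\a,{\b-1+\i/\a});}
    }
  }
  \foreach \a in {0,...,4}{
    \draw[thick] (\a,0)--(\a,4) (0,\a)--(4,\a);
    \node[below,font=\scriptsize] at (\a,0) {$\a$};
    \node[left,font=\scriptsize] at (0,\a) {$\a$};
  }
\end{tikzpicture}
\caption{The $(1+2+3+4)^2$ cells in $[0,4]^2$. Each has width at most $2$.}
\label{fig:tiling}
\end{figure}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
On $Q_{\bs k}$ we have $\partial_jV\le m_j$. By the mean value theorem, every
cell $[\bs x,\bs y]\subset Q_{\bs k}$ has width
\begin{equation}
  V(\bs y)-V(\bs x)\le\sum_{j=1}^dm_j(y_j-x_j)=d.
  \label{eq:width}
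\end{equation}
The cube $Q_{\bs k}$ contains $m_1\cdots m_d=(k_1\cdots k_d)^{d-1}$ cells, so
$[0,K]^d$ contains exactly $\bigl(\sum_{r=1}^Kr^{d-1}\bigr)^d$. The map
$\bs z\mapsto\bs z/K$ sends these cells to brackets that cover $[0,1]^d$ and
have width at most $d/K^d\le\delta$. This is the middle inequality in
\eqref{eq:main}. The last one follows from $K+1\le(d/\delta)^{1/d}+2$,
because
\[
  \sum_{r=1}^Kr^{d-1}
  \le\int_0^{K+1}t^{d-1}\,\mathrm dt
  =\frac{(K+1)^d}{d}
  \le\delta^{-1}\bigl(1+2(\delta/d)^{1/d}\bigr)^d.
  \qedhere
\]
\end{proof}

\subsection{The associated \texorpdfstring{$\delta$}{delta}-cover}
\label{sec:cover}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cover}]
The vertices of the rescaled cells form a $\delta$-cover. For $d=1$ there are
$\lceil\delta^{-1}\rceil+1$ of them. Let $d\ge2$. Since $m_j\le K^{d-1}$,
the number of vertices contributed by $Q_{\bs k}$ is
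\[
  \prod_{j=1}^d(m_j+1)\le m_1\cdots m_d+2^dK^{(d-1)^2}.
\]
Summing over the $K^d$ cubes, we find that the vertices outnumber the cells
by at most $2^dK^{d^2-d+1}=o_d(\delta^{-d})$. Now use \eqref{eq:main}.
\end{proof}

\begin{remark}
The relative error in \eqref{eq:main} is $O_d(\delta^{1/d})$, whereas
Suzuki's grids give $O_d(\sqrt\delta)$. To recover that rate, restore his
rounding. Take $K=\lceil\delta^{-1/2}\rceil$ and $c=d/(\delta K^d)$, and use
$\lceil cm_j\rceil$ pieces in place of $m_j$. As in \eqref{eq:width}, the
widths before rescaling are at most $d/c=\delta K^d$. Since $cm_j\le dK$, the
numbers of cells and of vertices are both at most
\[
  \sum_{\bs k\in\{1,\ldots,K\}^d}\prod_{j=1}^d(cm_j+2)
  \le\Bigl(\frac{c(K+1)^d}{d}\Bigr)^d+O_d(K^{2d-1})
  =\delta^{-d}\bigl(1+O_d(\sqrt\delta)\bigr).
\]
\end{remark}

\section{Bounds for star discrepancy}
\label{sec:discrepancy}

In this section $\|f\|=\sup_{\bs z\in[0,1]^d}|f(\bs z)|$, and
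$\sigma_1,\sigma_2,\ldots$ are independent and uniform on $\{-1,1\}$. The
signed counts below take finitely many values, so their suprema are attained.

\subsection{A reflection estimate}

The next lemma is L\'evy's inequality applied once in each coordinate. Such
iteration is classical for sums with multidimensional indices; see
\cite{Wichura1969,ParanjapePark1973}.

\begin{lemma}
\label{lem:reflection}
Fix $\bs p_1,\ldots,\bs p_m\in[0,1)^d$, and let
$S(\bs z)=\sum_{i=1}^m\sigma_i\mathbf1_{B_{\bs z}}(\bs p_i)$. For every
$t>0$,
\[
  \Prob(\|S\|\ge t)\le2^d\,\Prob(|\sigma_1+\cdots+\sigma_m|\ge t).
\]
\end{lemma}

\begin{proof}
Let $M_j$ be the maximum of $|S|$ on the face
$F_j=\{1\}^j\times[0,1]^{d-j}$. Then $M_0=\|S\|$ and
$M_d=|\sigma_1+\cdots+\sigma_m|$, so it is enough to prove
$\Prob(M_{j-1}\ge t)\le2\Prob(M_j\ge t)$ for $1\le j\le d$.

Number the points in nondecreasing order of their $j$th coordinates, and let
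$S_r$ be the sum of the first $r$ terms of $S$. Let $\tau$ be the least $r$
such that $|S_r(\bs w)|\ge t$ for some $\bs w\in F_j$, with $\tau=\infty$ if
there is none. For $\bs z\in F_{j-1}$ we have $S(\bs z)=S_r(\bs w)$, where
$r$ counts the points with $j$th coordinate less than $z_j$, and
$\bs w\in F_j$ is obtained from $\bs z$ by changing $z_j$ to $1$. Thus
$M_{j-1}\ge t$ implies $\tau\le m$.

Condition on values of $\sigma_1,\ldots,\sigma_r$ for which $\tau=r$, and fix
$\bs w\in F_j$ with $|S_r(\bs w)|\ge t$. The remainder
$S(\bs w)-S_r(\bs w)$ has a symmetric conditional distribution. With
probability at least $1/2$ it is zero or has the sign of $S_r(\bs w)$, and
then $M_j\ge t$. Hence
$\Prob(M_j\ge t)\ge\frac12\Prob(\tau\le m)\ge\frac12\Prob(M_{j-1}\ge t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrepancy}}

We reach the setting of the lemma through two familiar devices. One is the
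second sample of Vapnik and Chervonenkis \cite{VC1971}. The other is a
monotone comparison with a random sample size, adapted from Poissonization
arguments for empirical distribution functions; see, for example,
\cite{Einmahl1987}.

\begin{proof}
For $d=1$, the points $(2i-1)/(2n)$, $1\le i\le n$, have discrepancy
$1/(2n)$. Let $d\ge2$. Take independent uniform points
$\bs X_1,\ldots,\bs X_{2n}$ in $[0,1)^d$, independent of the signs. Put
$P=\{\bs X_1,\ldots,\bs X_n\}$, which has $n$ elements almost surely, and
\[
  W_r(\bs z)=\sum_{i=1}^r\mathbf1_{B_{\bs z}}(\bs X_i)
  -\sum_{i=r+1}^{2n}\mathbf1_{B_{\bs z}}(\bs X_i)
  \qquad(0\le r\le2n).
\]
Let $R$ be the number of plus signs among $\sigma_1,\ldots,\sigma_{2n}$. We
justify in turn the four inequalities
\begin{equation}
\begin{aligned}
  \E\bigl[(nD_n^*(P))^{2d}\bigr]
  &\le\E\|W_n\|^{2d}
  \le2\,\E\|W_R\|^{2d}\\
  &\le2^{d+1}\,\E\bigl[(\sigma_1+\cdots+\sigma_{2n})^{2d}\bigr]
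  \le2^{d+1}(2d-1)!!\,(2n)^d,
\end{aligned}
\label{eq:moments}
\end{equation}
where $(2d-1)!!=1\cdot3\cdots(2d-1)$.

First, averaging $W_n(\bs z)$ over the last $n$ points gives
$n\Delta_P(\bs z)$. So $nD_n^*(P)$ is at most the corresponding average of
$\|W_n\|$, and Jensen's inequality applies.

Second, fix all the points and choose $\bs z$ with $|W_n(\bs z)|=\|W_n\|$.
As $W_r(\bs z)$ is nondecreasing in $r$, we have
$|W_R(\bs z)|\ge\|W_n\|$ on the event $R\ge n$ if $W_n(\bs z)\ge0$, and on
the event $R\le n$ otherwise. By symmetry, each of these events has
probability at least $1/2$.

Third, fix the signs. Permuting the points preserves their joint
distribution, so $\|W_R\|$ is distributed as $\|S\|$, where
$S(\bs z)=\sum_{i=1}^{2n}\sigma_i\mathbf1_{B_{\bs z}}(\bs X_i)$. Thus
$\E\|W_R\|^{2d}=\E\|S\|^{2d}$. Now condition on the points and integrate the
bound of Lemma~\ref{lem:reflection} against $2d\,t^{2d-1}\,\mathrm dt$.

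The fourth inequality is Khintchine's. A product
$\sigma_{i_1}\cdots\sigma_{i_{2d}}$ has mean zero unless its positions can be
split into pairs carrying equal indices, in which case it equals $1$. There
are $(2d-1)!!$ pairings, and $(2n)^d$ ways to assign indices to the pairs.

The factors of $(2d-1)!!$ come in pairs $d-a,d+a$ with product at most $d^2$,
apart from a middle factor $d$ when $d$ is odd. The outermost pair has
product $2d-1\le\frac34d^2$. Since $d\ge2$, it follows that
$2(2d-1)!!\le\frac32d^d\le(5d/4)^d$, and \eqref{eq:moments} becomes
\begin{equation}
  \E\bigl[D_n^*(P)^{2d}\bigr]
  \le2(2d-1)!!\Bigl(\frac4n\Bigr)^d
  \le\Bigl(\frac{5d}{n}\Bigr)^d.
  \label{eq:final}
\end{equation}
Some $n$-point set therefore has $D_n^*(P)\le\sqrt{5d/n}$. The choice
$n=\lceil5d\varepsilon^{-2}\rceil$ gives the bound on $n^*(d,\varepsilon)$.
\end{proof}

\begin{remark}
By Stirling's formula, the middle term of \eqref{eq:final} gives
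$D^*(n,d)\le C_d\sqrt{d/n}$ for all $n$, with $C_d\to\sqrt{8/e}<1.72$ as
$d\to\infty$.
\end{remark}

\section*{Declaration of generative AI use}
This paper, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}
\footnotesize

\bibitem{Aistleitner2011}
C.~Aistleitner,
Covering numbers, dyadic chaining and discrepancy,
\emph{Journal of Complexity} \textbf{27} (2011), 531--540.

\bibitem{DGS2005}
B.~Doerr, M.~Gnewuch, and A.~Srivastav,
Bounds and constructions for the star-discrepancy via $\delta$-covers,
\emph{Journal of Complexity} \textbf{21} (2005), 691--709.

\bibitem{Einmahl1987}
J.~H.~J.~Einmahl,
\emph{Multivariate Empirical Processes},
CWI Tract 32, Centrum voor Wiskunde en Informatica, Amsterdam, 1987.

\bibitem{Gnewuch2008JCo}
M.~Gnewuch,
Bracketing numbers for axis-parallel boxes and applications to geometric
discrepancy,
\emph{Journal of Complexity} \textbf{24} (2008), 154--172.

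\bibitem{Gnewuch2008EJC}
M.~Gnewuch,
Construction of minimal bracketing covers for rectangles,
\emph{Electronic Journal of Combinatorics} \textbf{15} (2008), Article R95.
arXiv:0807.4446.

\bibitem{Gnewuch2024}
M.~Gnewuch,
Improved bounds for the bracketing number of orthants or revisiting an
algorithm of Thi\'emard to compute bounds for the star discrepancy,
\emph{Journal of Complexity} \textbf{83} (2024), Article 101855.

\bibitem{GPW2021}
M.~Gnewuch, H.~Pasing, and C.~Wei\ss,
A generalized Faulhaber inequality, improved bracketing covers, and
applications to discrepancy,
\emph{Mathematics of Computation} \textbf{90} (2021), 2873--2898.

\bibitem{GWW2012}
M.~Gnewuch, M.~Wahlstr\"om, and C.~Winzen,
A new randomized algorithm to approximate the star discrepancy based on
threshold accepting,
\emph{SIAM Journal on Numerical Analysis} \textbf{50} (2012), 781--807.

\bibitem{HNWW2001}
S.~Heinrich, E.~Novak, G.~W.~Wasilkowski, and H.~Wo\'zniakowski,
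The inverse of the star-discrepancy depends linearly on the dimension,
\emph{Acta Arithmetica} \textbf{96} (2001), 279--302.

\bibitem{Niederreiter1992}
H.~Niederreiter,
\emph{Random Number Generation and Quasi-Monte Carlo Methods},
SIAM, Philadelphia, 1992.

\bibitem{ParanjapePark1973}
S.~R.~Paranjape and C.~Park,
Laws of iterated logarithm of multiparameter Wiener processes,
\emph{Journal of Multivariate Analysis} \textbf{3} (1973), 132--136.

\bibitem{Suzuki2026}
K.~Suzuki,
Asymptotically optimal bracketing covers for anchored boxes with applications
to star discrepancy,
preprint, 2026. arXiv:2608.00899.

\bibitem{VC1971}
V.~N.~Vapnik and A.~Ya.~Chervonenkis,
On the uniform convergence of relative frequencies of events to their
probabilities,
\emph{Theory of Probability and Its Applications} \textbf{16} (1971),
264--280.

\bibitem{Weiss2026}
C.~Wei\ss,
Hammersley point sets and inverse of star-discrepancy,
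\emph{Journal of Complexity} \textbf{93} (2026), Article 101998.

\bibitem{Wichura1969}
M.~J.~Wichura,
Inequalities with applications to the weak convergence of random processes
with multi-dimensional time parameters,
\emph{Annals of Mathematical Statistics} \textbf{40} (1969), 681--687.

\end{thebibliography}
\end{document}
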